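# Multidimensional continued fractions of prime determinant are Gaussian

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative minima of a lattice form its continued fraction in the sense of Voronoi and Minkowski. We find the distribution of their number for a random sublattice of $\mathbb Z^n$ of prime index $q$, in every dimension $n\ge3$. The mean is a polynomial in $\log q$ up to a power saving, the variance is asymptotic to a positive multiple of $(\log q)^{n-1}$, and the limit law is normal. No average over $q$ is taken. The proof carries the cumulant method of Björklund and Gorodnik over to divergent orbits of the full diagonal group.

## 1. Introduction

### 1.1. Limit theorems for continued fractions

Heilbronn [Hei] showed that the continued fraction of $b/q$, with $b$ a random reduced residue, has mean length asymptotic to $\frac{12\log2}{\pi^2}\log q$. Porter [P] added a constant term and a power saving. When $q$ is averaged as well, the length is asymptotically normal, by Hensley [Hen] and Baladi and Vallée [BV]. See [ABH] for a discussion of individual $q$.

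The higher-dimensional analogue goes back to Voronoi and Minkowski. A non-zero vector $v$ of a lattice $\Lambda\subset\mathbb R^n$ is a *relative minimum* if the box
$$\{z\in\mathbb R^n:\ |z_l|\le|v_l|\ \text{ for } l=1,\dots,n\}$$
contains no point of $\Lambda$ other than $0$ and $\pm v$. Let $N(\Lambda)$ be the number of relative minima. For the planar lattice $\{m_1\equiv bm_2 \bmod q\}$, this is twice the length of the continued fraction of $b/q$, up to $O(1)$. In higher dimensions the relative minima govern the discrepancy of Korobov's lattice points [By].

Arnold [A] raised the general question of the statistics of multidimensional continued fractions. Illarionov [I] found the leading term of the mean of $N(\Lambda)$ over integer lattices of a given determinant. We know of no asymptotic formula for the variance and no limit law for any $n\ge3$, even with an average over the determinant. This paper supplies both for prime determinants.

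### 1.2. The main result

Let $q$ be a prime and let $\mathcal L_q$ be the set of sublattices of $\mathbb Z^n$ of index $q$. The symbols $\mathbf E$ and $\operatorname{Var}$ refer to the uniform measure on $\mathcal L_q$.

**Theorem 1.1 (Relative minima are Gaussian).** *For every $n\ge3$ there are a polynomial $P_n$ of degree $n-1$ and constants $\sigma_n>0$ and $\delta>0$ such that, as $q\to\infty$ through the primes,*
$$\mathbf E\,N=P_n(\log q)+O(q^{-\delta}),\qquad \operatorname{Var}N\sim\sigma_n^2(\log q)^{n-1},$$
*and*
$$\frac{N(\Lambda)-P_n(\log q)}{\sigma_n(\log q)^{(n-1)/2}}\Longrightarrow\mathcal N(0,1).$$

**Remark 1.2.** The classical definition of a relative minimum tolerates vectors $w\ne\pm v$ with $|w_l|=|v_l|$ for all $l$. For odd $q$ this makes no difference, since $(v+w)/2$ is then a non-zero point of $\Lambda$ which dominates $v$.

We do not treat composite determinants, and we obtain no rate in the limit law. The constant $\sigma_n$ is given by a convergent integral, which we do not evaluate.

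### 1.3. Connections to earlier works

The proofs in [Hen, BV] use the transfer operator of the Gauss map. For $n\ge3$ the minima are indexed by a simplex of dimension $n-1$ and side $\log q$, and no such operator is available. Moreover, a layer of bounded width along a face of this simplex has volume of order $(\log q)^{n-2}$. This is at least the size of the fluctuations, so no such layer can be discarded by a trivial estimate.

Our main tool comes from Björklund and Gorodnik [BG]. They bound a joint cumulant by grouping its arguments into clusters whose mutual distances far exceed their diameters. This requires no ordering of the time parameter. Section 5 is their argument, applied to a finite set of lattices in place of an invariant measure. Most of the paper is spent proving the mixing estimates that it needs.

Three further ideas are borrowed.

- The induction by averaging along root subgroups is that of Björklund, Einsiedler and Gorodnik [BEG]. Passing from a discrete to a continuous measure after such an average is in the spirit of Venkatesh [V].
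- Near the faces of the simplex we use intermediate homogeneous spaces. Björklund, Fregoli and Gorodnik [BFG1, BFG2] did this for real vectors, and proved a central limit theorem in multiplicative Diophantine approximation.
- To separate different Weyl chambers we use expansion in $\mathrm{SL}_2(\mathbb F_q)$ [BoG]. Shkredov [Sh] and Moshchevitin, Murphy and Shkredov [MMS] applied it to modular hyperbolas and to Zaremba's problem.

Equidistribution of families of divergent diagonal orbits, which corresponds to a law of large numbers, was studied by David and Shapira [DS].

### 1.4. A general limit theorem for divergent orbits

Let $X$ be the space of unimodular lattices in $\mathbb R^n$, with invariant probability measure $\mu$. Put $L=\log q$ and
$$\mathfrak a_L=\{s\in\mathbb R^n:\ s_1+\dots+s_n=L\},\qquad a_s=\operatorname{diag}(e^{-s_1},\dots,e^{-s_n}).$$
We write $\mathfrak a=\mathfrak a_0$ and use the measure $ds=ds_2\cdots ds_n$. If $\Lambda\in\mathcal L_q$ and $s\in\mathfrak a_L$, then $a_s\Lambda\in X$. For $f:X\to\mathbb R$ set
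$$I_f(\Lambda)=\int_{\mathfrak a_L}f(a_s\Lambda)\,ds,\qquad \sigma^2(f)=\int_{\mathfrak a}\operatorname{Cov}_\mu(f\circ a_s,f)\,ds .$$
Admissible functions are defined in Section 2. They include all of $C_c^\infty(X)$.

**Theorem 1.3 (General limit theorem).** *Let $n\ge2$ and let $f$ be admissible. There is a polynomial $P_f(L)=\frac{\mu(f)}{(n-1)!}L^{n-1}+\cdots$ such that*
$$\mathbf E\,I_f=P_f(L)+O(q^{-\delta}),\qquad \frac{\operatorname{Var}I_f}{L^{n-1}}\to\frac{\sigma^2(f)}{(n-1)!},\qquad \frac{I_f-\mathbf E\,I_f}{L^{(n-1)/2}}\Longrightarrow\mathcal N\Big(0,\frac{\sigma^2(f)}{(n-1)!}\Big).$$

We include $n=2$ because we need it for minima that lie in coordinate planes. Our claim of novelty concerns $n\ge3$.

### 1.5. Structure of the paper

Section 3 deduces Theorem 1.1 from Theorem 1.3. The later sections prove Theorem 1.3 from the top down, as follows.

```
Theorem 1.3
 ├─ Proposition 4.1 (cumulants) ─ Proposition 5.1 ─┬─ Lemma 6.1
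 │                                                 └─ Proposition 4.4
 ├─ Proposition 4.2 (variance) ── Proposition 4.4
 └─ Proposition 4.3 (mean) ────── Proposition 4.4 ─── Lemma 8.1
```

## 2. Definitions and standing tools

### 2.1. Notation

We write $|\cdot|$ for the maximum norm and $[n]=\{1,\dots,n\}$. The positive constants $\delta,C,\ell$ may change from line to line and never depend on $q$.

For $F\in C_c^\infty(X)$, let $S_\ell(F)$ be the largest supremum norm of a derivative of $F$ of order at most $\ell$ along a fixed basis of $\mathfrak{sl}_n(\mathbb R)$. Let $u_{ij}(x)$ be the elementary matrix with entry $x$ in position $(i,j)$. We use without comment that
$$S_\ell(F\circ g)\ll\|g\|^{C}S_\ell(F),\qquad S_\ell(F_1F_2)\ll S_\ell(F_1)S_\ell(F_2),\qquad |F\circ u_{ij}(x)-F|\ll|x|\,S_1(F).$$

The group $\mathrm{SL}_n(\mathbb Z)$ permutes $\mathcal L_q$ through $\mathrm{SL}_n(\mathbb F_q)$, and
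$$a_s\,u_{ij}(m)=u_{ij}\big(m\,w_{ij}(s)\big)\,a_s,\qquad w_{ij}(s)=e^{s_j-s_i}.\tag{2.1}$$
For a function $\phi$ on $\mathcal L_q$ put
$$A^{ij}_T\phi(\Lambda)=\frac1T\sum_{0\le m<T}\phi(u_{ij}(m)\Lambda).$$
For $0<w\ll1$ and $0<\delta<1$ we have
$$\frac1{T^2}\sum_{0\le m,m'<T}(1+|m-m'|w)^{-\delta}\ll(Tw)^{-\delta}.\tag{2.2}$$

For $t=(t_2,\dots,t_n)$ and $\beta=(\beta_2,\dots,\beta_n)$, let
$$h_t=\operatorname{diag}(e^{t_2+\dots+t_n},e^{-t_2},\dots,e^{-t_n}),\qquad u(\beta)=\prod_{j\ge2}u_{1j}(\beta_j).$$
Apart from a proportion $O(1/q)$, the lattices in $\mathcal L_q$ are given by $m_1\equiv b_2m_2+\dots+b_nm_n \pmod q$, with $b\in\mathbb F_q^{n-1}$. For such a lattice,
$$a_s\Lambda=h_t\,u(b/q)\,\mathbb Z^n,\qquad t=(s_2,\dots,s_n).\tag{2.3}$$
All statements below remain true after permuting the coordinates.

For $\emptyset\ne I\subset[n]$, let $H_I$ be the group of $g\in\mathrm{SL}_n(\mathbb R)$ which preserve $\mathbb R^I$ and act trivially on $\mathbb R^n/\mathbb R^I$. The orbit $Z_I=H_I\mathbb Z^n$ is closed and carries an invariant probability measure $\mu_I$. A point of $Z_I$ is generated by a unimodular lattice $\Lambda'\subset\mathbb R^I$ and vectors $e_j+\theta_j$ for $j\notin I$, where $\theta_j\in\mathbb R^I/\Lambda'$. Under $\mu_I$, the lattice $\Lambda'$ is Haar distributed and the $\theta_j$ are independent and uniform. Note that $\mu_{[n]}=\mu$.

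### 2.2. Results from the literature

**(E) Equidistribution** [KM, Theorem 1.3]. If $\min_jt_j\ge\tau\ge0$ and $F\in C_c^\infty(X)$, then
$$\int_{[0,1]^{n-1}}F(h_tu(\beta)\mathbb Z^n)\,d\beta=\mu(F)+O\big(e^{-\delta\tau}S_\ell(F)\big).$$
The stated dependence on $F$ is the one given by the proof in [KM].

**(M) Mixing.** If $|I|\ge2$ and $g\in\mathrm{SL}(\mathbb R^I)$, then
$$\operatorname{Cov}_{\mu_I}(F_1\circ g,F_2)\ll\|g\|^{-\delta}S_\ell(F_1)S_\ell(F_2).$$
This is the decay of matrix coefficients under a spectral gap; see [HT, Chapter V] and [KS, §3]. On functions of $\Lambda'$ the gap is due to Selberg and Kazhdan. On their orthogonal complement it follows from relative property (T) for $\mathrm{SL}_k(\mathbb R)\ltimes\mathbb R^k$.

**(B) Flattening** [BoG, Proposition 2]. For $0<\gamma<3/4$ there is $\gamma'>0$ such that the following holds for all large primes $q$. Let $\nu$ be a symmetric probability measure on $\mathrm{SL}_2(\mathbb F_q)$ with $\|\nu\|_\infty<q^{-\gamma}$ and $\|\nu\|_2>q^{-3/2+\gamma}$. Suppose that $(\nu*\nu)(G_0)<q^{-\gamma}$ for every proper subgroup $G_0$. Then $\|\nu*\nu\|_2<q^{-\gamma'}\|\nu\|_2$.

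**(R) Mean values** [R]. By Siegel's formula, the $\mu$-average number of non-zero lattice points in a Borel set is its volume. Let $\hat h(x)$ be the sum of $h$ over the primitive vectors of $x$. For $n\ge3$, Rogers' formula gives $\operatorname{Var}_\mu\hat h\le2\|h\|_{L^2}^2$.

**(F) Cumulants** [FS]. If a sequence of centred bounded random variables has variances tending to $\sigma^2$, and its cumulants of each order $r\ge3$ tend to zero, then it converges in law to $\mathcal N(0,\sigma^2)$.

### 2.3. Admissible functions

For $0<\eta\le1$ put
$$\Omega_\eta=\{z\in\mathbb R^n:\ |z|\le6\ \text{ and }\ 0<|z_j|\le2\eta\ \text{ for some } j\}.$$

**Definition 2.1.** A bounded Borel function $f$ on $X$ is *admissible* if both of the following hold.

1. There is $C_0\ge0$ such that, for all $q$ and $\Lambda\in\mathcal L_q$, the function $s\mapsto f(a_s\Lambda)$ vanishes outside
$$\Delta_L=\{s\in\mathfrak a_L:\ \min_l s_l\ge-C_0\}.$$
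2. There are uniformly bounded $f_\eta\in C_c^\infty(X)$, for $0<\eta\le1$, such that $S_\ell(f_\eta)\ll_\ell\eta^{-\ell}$ and $f_\eta(x)=f(x)$ whenever $x\cap\Omega_\eta=\emptyset$.

The dual of $a_s\Lambda$ contains $e^{s_l}e_l$, so every $f\in C_c^\infty(X)$ is admissible. From now on, implied constants may depend on $f$ and $C_0$.

**Lemma 2.2 (Approximation).** *Let $f$ be admissible. Then $\mu(|f-f_\eta|)\ll\eta$, and*
$$\mathbf E\,|(f-f_\eta)(a_s\Lambda)|\ll\eta\qquad(s\in\Delta_L).$$
*The integral $\sigma^2(f)$ converges absolutely, and $\sigma^2(f_\eta)\to\sigma^2(f)$ as $\eta\to0$.*

*Proof.* The first bound follows from Siegel's formula.

For the second we may assume that $\eta$ is small. Since $qe^{-s_j}\gg1$, no $m\in q\mathbb Z^n$ then has $a_sm\in\Omega_\eta$. Any other $m\in\mathbb Z^n$ lies in $\Lambda$ with probability at most $1/q$. The number of $m$ with $a_sm\in\Omega_\eta$ is
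$$\ll\sum_j\eta e^{s_j}\prod_{l\ne j}(e^{s_l}+1)\ll\eta q,$$
which gives the second bound.

Finally, let $g$ be $f$ or one of the $f_\eta$, and let $0<\eta'\le1$. Then $g$ is within $O(\eta')$ in $L^1(\mu)$ of a bounded smooth function with $S_\ell\ll\eta'^{-\ell}$. By (M),
$$\operatorname{Cov}_\mu(g\circ a_s,g)\ll\eta'+\eta'^{-2\ell}e^{-\delta|s|}.$$
Optimising $\eta'$ gives exponential decay in $|s|$, uniformly in $g$. The last two claims follow by dominated convergence. ∎

## 3. Proof of Theorem 1.1 assuming Theorem 1.3

### 3.1. Checking admissibility

Choose a smooth $\omega_0\ge0$ on $\mathfrak a$ with integral $1$, supported in $\{|s|\le1/2\}$. If $v$ has no zero coordinate, put $r(v)=|v_1\cdots v_n|^{1/n}$ and
$$\omega(v)=\omega_0\Big(\log\frac{|v_1|}{r(v)},\dots,\log\frac{|v_n|}{r(v)}\Big).$$
Otherwise put $\omega(v)=0$. Define
$$f(x)=\sum_{v\text{ a relative minimum of }x}\omega(v).$$
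Diagonal matrices preserve relative minima. Hence $I_f(\Lambda)$ is exactly the number of relative minima of $\Lambda$ with no zero coordinate.

Suppose that $v$ contributes to $f(x)$. Minkowski's theorem gives $r(v)\le1$, so $|v|\le2$. Every non-zero $z\in x$ satisfies
$$|z|\ge\min_l|v_l|\ge|v|/e.\tag{3.1}$$
A packing argument now shows that only $O(1)$ vectors contribute, so $f$ is bounded. If $x=a_s\Lambda$, then $e^{-s_l}\le|v_l|\le2$. This gives condition 1 with $C_0=1$.

Let $\chi_\eta:\mathbb R^n\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1\}$ and to $0$ on $\{|z|\ge1+\eta\}$, with derivatives of order $\ell$ bounded by $O(\eta^{-\ell})$. Write $w/v$ for the coordinatewise quotient and set
$$f_\eta(x)=\sum_{v\in x\setminus\{0\}}\omega(v)\big(1-\chi_1(v/\eta)\big)\prod_{w\in x\setminus\{0,\pm v\}}\big(1-\chi_\eta(w/v)\big).$$
A term vanishes unless $v$ is a relative minimum with $|v|>\eta$. Thus $0\le f_\eta\le f$, and $f_\eta$ has compact support by (3.1). Also by (3.1), only $O(1)$ terms and $O(1)$ factors are non-constant near any given $x$. Hence $S_\ell(f_\eta)\ll\eta^{-\ell}$.

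Suppose that $f_\eta(x)\ne f(x)$. Then some contributing $v$ has $|v|<2\eta$, or there is $w\in x$ with $1<\max_l|w_l/v_l|<1+\eta$. In the first case $v\in\Omega_\eta$. In the second, one of $w\pm v$ lies in $\Omega_\eta$. So $f$ is admissible.

Finally, a shortest vector of a generic lattice is a relative minimum with no zero coordinate. After a diagonal translation we obtain a point at which the continuous function $f_\eta$ is positive for small $\eta$. Therefore $\mu(f)>0$.

### 3.2. Minima with a zero coordinate

For $S\subsetneq[n]$, let $N_S(\Lambda)$ count the relative minima with support exactly $S$. These are the minima of $\Lambda\cap\mathbb R^S$ with no zero coordinate. If $|S|=1$, then $N_S=2$.

Suppose that $|S|=k\ge2$. With probability $O(q^{-2})$ we have $\Lambda\cap\mathbb R^S=\mathbb Z^S$, and then $N_S=0$. Otherwise $\Lambda\cap\mathbb R^S$ is uniformly distributed among the sublattices of $\mathbb Z^S$ of index $q$. By Theorem 1.3 in dimension $k$, the mean of $N_S$ is a polynomial in $L$ of degree $k-1$, up to $O(q^{-\delta})$. Its variance is $O(L^{k-1})=o(L^{n-1})$.

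Since $N=I_f+\sum_SN_S$, Theorem 1.1 follows with $\sigma_n^2=\sigma^2(f)/(n-1)!$, provided that this number is positive.

### 3.3. Positivity of the variance

We show that $f$ is correlated with deep excursions into the cusp.

For $v\ne0$, let $\mu_v$ be the probability measure on lattices having $v$ as a primitive vector which is invariant under the stabiliser of $v$. Put $\Phi(v)=\mu_v(f)-\mu(f)$. Unfolding gives
$$\operatorname{Cov}_\mu(f\circ a_s,\hat h)=\frac1{\zeta(n)}\int h(v)\,\Phi(a_sv)\,dv.\tag{3.2}$$
Under $\mu_v$, the mean number of lattice points in a Borel set that lie off the line $\mathbb Rv$ is the volume of the set. To see this, project along $v$ and use Siegel's formula in dimension $n-1\ge2$.

We claim that
$$\Phi(v)=-\mu(f)+O(\omega(v)+|v|^n)\quad(|v|\le1),\qquad\qquad\Phi(v)\ll|v|^{-\delta}\quad(|v|\ge1).\tag{3.3}$$

By (3.1), a vector contributing to $f$ is either $\pm v$, or lies off $\mathbb Rv$ and has norm at most $e|v|$. This gives the first estimate.

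For the second, write $v=kh_te_1$ with $k\in\mathrm{SO}(n)$ and $t_2=\dots=t_n$. Then $\mu_v$ is the law of $k\operatorname{diag}(1,g)\,h_tu(\beta)\mathbb Z^n$. Here $\beta$ is uniform, and $g$ is Haar distributed in a reduced fundamental domain for $\mathrm{SL}_{n-1}(\mathbb Z)$. The set $\{\|g\|>Y\}$ has measure $O(Y^{-\delta})$. Apply (E) when $\|g\|$ is at most a small power of $|v|$. This yields
$$\mu_v(f_\eta)=\mu(f_\eta)+O(\eta^{-\ell}|v|^{-\delta}).$$
For $|v|>6$ we also have $\mu_v(|f-f_\eta|)\ll\operatorname{vol}\Omega_\eta\ll\eta$. Taking $\eta$ to be a small negative power of $|v|$ proves (3.3).

Now let $D$ be large and let $h$ be the indicator function of $e^{-D}[1,2]^n$. For $v$ in this cube and $y>0$,
$$\operatorname{vol}\{s\in\mathfrak a:|a_sv|\le y\}=\frac{\big(n\log y+nD+O(1)\big)_+^{n-1}}{(n-1)!},\qquad\int_{\mathfrak a}\omega(a_sv)\,ds=1.$$
By (3.3), the function $s\mapsto\Phi(a_sv)$ is absolutely integrable, and
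$$\int_{\mathfrak a}\Phi(a_sv)\,ds=-\mu(f)\frac{(nD)^{n-1}}{(n-1)!}+O(D^{n-2}).$$
Fix $D$ so large that this is negative on the whole cube. By (3.2), the number $\kappa=\int_{\mathfrak a}\operatorname{Cov}_\mu(f\circ a_s,\hat h)\,ds$ is non-zero.

For a large cube $B\subset\mathfrak a$, put $f_B=\int_Bf\circ a_s\,ds$ and $h_B=\int_Bh\circ a_s\,ds$. As $B$ grows,
$$\frac{\operatorname{Cov}_\mu(f_B,\widehat{h_B})}{\operatorname{vol}B}\to\kappa,\qquad\frac{\operatorname{Var}_\mu f_B}{\operatorname{vol}B}\to\sigma^2(f).$$
The function $h_B$ is bounded independently of $B$ and has integral $O(\operatorname{vol}B)$. So $\operatorname{Var}_\mu\widehat{h_B}\ll\operatorname{vol}B$ by (R). The Cauchy–Schwarz inequality gives $\kappa^2\ll\sigma^2(f)$, and hence $\sigma^2(f)>0$. ∎

## 4. An outline of the proof of Theorem 1.3

### 4.1. Main propositions

For small $\varepsilon>0$ define the *core*
$$\mathcal C_\varepsilon=\{s\in\mathfrak a_L:\ s_i\ge\varepsilon L\ \text{ and }\ |s_i-s_j|\ge\varepsilon L\ \text{ for all } i\ne j\}.$$
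It is the dilate by $L$ of a fixed finite union of polytopes. We control all cumulants on the core, and only the variance elsewhere.

**Proposition 4.1 (Cumulants on the core).** *Let $F\in C_c^\infty(X)$ and $Z=\int_{\mathcal C_\varepsilon}F(a_s\Lambda)\,ds$. Then*
$$\operatorname{cum}_r(Z)\ll_{r,\varepsilon,F}L^{n-1}\quad(r\ge2),\qquad\qquad\frac{\operatorname{Var}Z}{\operatorname{vol}\mathcal C_\varepsilon}\to\sigma^2(F).$$

**Proposition 4.2 (Variance of a piece).** *Let $f$ be admissible. For every measurable $B\subset\Delta_L$,*
$$\operatorname{Var}\int_Bf(a_s\Lambda)\,ds\ll\operatorname{vol}B,\qquad\operatorname{Var}\int_B(f-f_\eta)(a_s\Lambda)\,ds\ll\eta^{1/2}\operatorname{vol}B.$$

**Proposition 4.3 (The mean).** *For admissible $f$, the formula for $\mathbf E\,I_f$ in Theorem 1.3 holds.*

All three rest on the next estimate, which is valid throughout $\Delta_L$. Put
$$\kappa_I(F,s)=\mu_I(F\circ d),$$
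where $d\in\mathrm{SL}_n(\mathbb R)$ is any positive diagonal matrix whose $l$-th entry is $e^{-s_l}$ for $l\notin I$. Two choices of $d$ differ by an element of $H_I$. So $\kappa_I(F,s)$ depends only on $F$, $I$ and $(s_l)_{l\notin I}$.

**Proposition 4.4 (Averaging along a root).** *There are $K\ge2$, $\delta>0$ and $\ell$ with the following property. Let $s\in\Delta_L$ have largest coordinate $s_1$, let $\rho\ge1$, and let $I\ni1$ satisfy*
$$s_l\ge K\rho\quad(l\in I),\qquad s_l\le\rho/K\quad(l\notin I).\tag{4.1}$$
*Let $\phi(\Lambda)=F(a_s\Lambda)$, where $F\in C_c^\infty(X)$ and $S_\ell(F)\le1$. Then:*

*(a) $\mathbf E\,\phi=\kappa_I(F,s)+O(e^{-\delta\rho})$.*

*(b) If $i\in I\setminus\{1\}$ and $T=\lceil e^\rho/w_{1i}(s)\rceil$, then $\|A^{1i}_T\phi-\kappa_I(F,s)\|_{L^2}\ll e^{-\delta\rho}$.*

Condition (4.1) can always be arranged. Given $\tau>0$, the $n+1$ intervals $(\rho/K,K\rho)$ with
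$$\rho=K^{-2p-1}\tau,\qquad p=0,\dots,n,\tag{4.2}$$
are disjoint. One of them contains no coordinate of $s$. The resulting set $I$ contains every $l$ with $s_l\ge\tau$.

### 4.2. Proof of Theorem 1.3 assuming Propositions 4.1–4.3

Write
$$I_f=\int_{\mathcal C_\varepsilon}f_\eta(a_s\Lambda)\,ds+\int_{\mathcal C_\varepsilon}(f-f_\eta)(a_s\Lambda)\,ds+\int_{\Delta_L\setminus\mathcal C_\varepsilon}f(a_s\Lambda)\,ds .$$
Centre each term and divide it by $L^{(n-1)/2}$.

By Proposition 4.1 and (F), the first term converges in law to a centred normal variable, and its variance converges too. The limiting variance is $\sigma^2(f_\eta)\big(1/(n-1)!+O(\varepsilon)\big)$.

We have $\operatorname{vol}(\Delta_L\setminus\mathcal C_\varepsilon)\ll\varepsilon L^{n-1}$ for large $q$. By Proposition 4.2, the other two terms have $L^2$ norms $O(\eta^{1/4})$ and $O(\varepsilon^{1/2})$.

Let $q\to\infty$, then let $\varepsilon,\eta\to0$, and use Lemma 2.2. This proves the statements about the variance and the limit law. The mean is given by Proposition 4.3. ∎

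## 5. Proof of Proposition 4.1

### 5.1. Mixing on the core

**Proposition 5.1 (Mixing of all orders).** *For $r\ge1$ and $\varepsilon>0$ there are $\delta>0$ and $\ell$ such that the following holds. Let $0\le R\le L$, and let $s^1,\dots,s^r\in\mathcal C_\varepsilon$ have mutual distances at least $R$. Then for all $F_1,\dots,F_r\in C_c^\infty(X)$,*
$$\mathbf E\prod_{\nu=1}^rF_\nu(a_{s^\nu}\Lambda)=\prod_{\nu=1}^r\mu(F_\nu)+O_{r,\varepsilon}\Big(e^{-\delta R}\prod_{\nu=1}^rS_\ell(F_\nu)\Big).$$

### 5.2. Proof of Proposition 4.1 assuming Proposition 5.1

We follow [BG]. Let $r\ge2$, and let $s^1,\dots,s^r\in\mathcal C_\varepsilon$ have diameter $D>0$. We claim that
$$\operatorname{cum}\big(F(a_{s^1}\Lambda),\dots,F(a_{s^r}\Lambda)\big)\ll e^{-cD}\tag{5.1}$$
for some $c=c(r,\varepsilon)>0$.

Let $\Theta>r$ be large. For $p=1,\dots,r$, join two indices when the corresponding points are within $D\Theta^{-p}$ of each other. Let $\mathcal Q_p$ be the partition of $[r]$ into connected components. The partition $\mathcal Q_1$ has at least two blocks, and $\mathcal Q_{p+1}$ refines $\mathcal Q_p$. Hence $\mathcal Q_p=\mathcal Q_{p+1}$ for some $p<r$. Call this partition $\mathcal Q$ and put $R=D\Theta^{-p}$. Its blocks have diameter at most $rR/\Theta$ and lie more than $R$ apart.

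Choose a base point $s^J$ in each block $J$. For $V\subset[r]$ put
$$F_{V,J}=\prod_{\nu\in V\cap J}F\circ a_{s^\nu-s^J}.$$
When $V\cap J\ne\emptyset$ we have $S_\ell(F_{V,J})\ll e^{CR/\Theta}$, with $C$ independent of $\Theta$. For $\Theta$ large, Proposition 5.1 gives
$$\mathbf E\prod_{\nu\in V}F(a_{s^\nu}\Lambda)=\prod_{J\in\mathcal Q}\mu(F_{V,J})+O(e^{-\delta R/2}).$$

The main terms are the mixed moments of the variables $F(a_{s^\nu-s^J}x_J)$, for $\nu\in J\in\mathcal Q$, where the $x_J$ are independent with law $\mu$. This family splits into at least two independent subfamilies, so its joint cumulant vanishes. A joint cumulant is a fixed polynomial in the mixed moments. This proves (5.1).

Integrating (5.1) over $\mathcal C_\varepsilon^{\,r}$ gives $\operatorname{cum}_r(Z)\ll L^{n-1}$.

For fixed $v\in\mathfrak a$, the case $r=1$ of Proposition 5.1 shows that
$$\operatorname{Cov}\big(F(a_s\Lambda),F(a_{s+v}\Lambda)\big)\to\operatorname{Cov}_\mu(F,F\circ a_v)$$
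uniformly for $s\in\mathcal C_\varepsilon$. The proportion of $s\in\mathcal C_\varepsilon$ with $s+v\in\mathcal C_\varepsilon$ tends to $1$. The formula for the variance follows from (5.1) with $r=2$ and dominated convergence. ∎

## 6. Proof of Proposition 5.1

### 6.1. Crossing a wall

Let $u^+=u_{12}$ and $u^-=u_{21}$ in $\mathrm{SL}_2(\mathbb F_q)$. Put $H=\lfloor q^{\varepsilon/2}\rfloor$, where $0<\varepsilon<1$. Let $A^\pm$ be the operator which averages left translation by $u^\pm(m)$ over $|m|\le H$.

**Lemma 6.1 (Expansion).** *On functions of mean zero on $\mathrm{SL}_2(\mathbb F_q)$, we have $\|A^+A^-\|\ll_\varepsilon q^{-\delta}$ for some $\delta=\delta(\varepsilon)>0$.*

### 6.2. Proof of Proposition 5.1 assuming Lemma 6.1 and Proposition 4.4

Normalise $S_\ell(F_\nu)\le1$, with $\ell$ large. For $V\subset[r]$ write
$$\Phi_V(\Lambda)=\prod_{\nu\in V}F_\nu(a_{s^\nu}\Lambda),\qquad\kappa_V=\prod_{\nu\in V}\mu(F_\nu),\qquad\Phi=\Phi_{[r]}.$$
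Let $\mathsf E_{ij}$ be the average over the copy of $\mathrm{SL}_2(\mathbb F_q)$ generated by $u_{ij}(1)$ and $u_{ji}(1)$, acting on $\mathcal L_q$.

Call the assertion of the proposition $(\mathrm U_r)$. We prove it together with the stronger assertion
$$\|\mathsf E_{ij}\Phi-\kappa_{[r]}\|_{L^2}\ll e^{-\delta R}\qquad\text{for all } i\ne j.\tag{$\mathrm C_r$}$$
The bound in $(\mathrm C_r)$ for a single pair $(i,j)$ already gives $(\mathrm U_r)$ for the points in question. The statement $(\mathrm C_0)$ is trivial.

Assume $(\mathrm C_{r'})$ for all $r'<r$, and fix a pair $(i,j)$.

**Case 1: the wall $s_i=s_j$ separates the points.** Let $V_+$ and $V_-$ be the sets of $\nu$ with $s^\nu_i>s^\nu_j$ and $s^\nu_i<s^\nu_j$ respectively.

For $\nu\in V_+$ we have $w_{ij}(s^\nu)\le q^{-\varepsilon}$. By (2.1), the function $\Phi_{V_+}$ changes by $O(q^{-\varepsilon/2})$ under $u_{ij}(m)$ for $|m|\le H$. The same holds for $\Phi_{V_-}$ and $u_{ji}(m)$.

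For each $\Lambda$, apply Lemma 6.1 to the two functions $g\mapsto\Phi_{V_\pm}(g\Lambda)$ on $\mathrm{SL}_2(\mathbb F_q)$. We obtain
$$\mathsf E_{ij}\Phi=\mathsf E_{ij}\Phi_{V_+}\cdot\mathsf E_{ij}\Phi_{V_-}+O(q^{-\delta}).$$
Both sets have fewer than $r$ elements, so the induction hypothesis gives the bound in $(\mathrm C_r)$.

**Case 2: all points lie on one side of the wall.** After exchanging $i$ and $j$ if necessary, $w_\nu:=w_{ij}(s^\nu)\le1$ for all $\nu$. Put $w=\max_\nu w_\nu$ and let $\theta>0$ be small.

For some $1\le p\le r$, the interval $(we^{-2(p+1)\theta R},\,we^{-2p\theta R}]$ contains no $w_\nu$. Put
$$V=\{\nu:w_\nu>we^{-2p\theta R}\},\qquad T=\lceil e^{(2p+1)\theta R}/w\rceil.$$
Then $V\ne\emptyset$, and
$$e^{\theta R}\le Tw_\nu\le2e^{(2r+1)\theta R}\quad(\nu\in V),\qquad Tw_\nu\le2e^{-\theta R}\quad(\nu\notin V).$$
In particular,
$$\mathsf E_{ij}\Phi=\mathsf E_{ij}A_T^{ij}\Phi=\mathsf E_{ij}\big(\Phi_{[r]\setminus V}\cdot A^{ij}_T\Phi_V\big)+O(e^{-\theta R}).\tag{6.1}$$

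Suppose that $(\mathrm U_{|V|})$ is known. For $0\le m,m'<T$, apply it to the functions
$$\big(F_\nu\circ u_{ij}(mw_\nu)\big)\big(F_\nu\circ u_{ij}(m'w_\nu)\big),\qquad\nu\in V,$$
whose norms are $O(e^{C\theta R})$. By (M), the integral of such a function is $\mu(F_\nu)^2+O\big((1+|m-m'|w_\nu)^{-\delta}\big)$. Averaging over $m,m'$ and using (2.2), we find
$$\mathbf E\,(A_T^{ij}\Phi_V)^2=\kappa_V^2+O\big(e^{-\delta\theta R}+e^{C\theta R-\delta R}\big).$$
Also $\mathbf E\,A_T^{ij}\Phi_V=\kappa_V+O(e^{-\delta R})$. For $\theta$ small, $\|A^{ij}_T\Phi_V-\kappa_V\|_{L^2}$ is therefore exponentially small in $R$. Now (6.1) and $(\mathrm C_{r-|V|})$ give the bound in $(\mathrm C_r)$.

**Closing the induction.** We first prove $(\mathrm U_r)$.

For $r=1$ it is Proposition 4.4(a), with $I=[n]$ and $\rho=\varepsilon L/K$.

For $r\ge2$, the vector $s^1-s^2\in\mathfrak a$ has norm at least $R$, so two of its coordinates $i,j$ differ by at least $R$. For this pair, either Case 1 applies, or Case 2 applies with $\max w_\nu/\min w_\nu\ge e^R$. In the latter situation $V\ne[r]$ once $\theta<1/(2r)$, so $(\mathrm U_{|V|})$ is known by induction. This proves $(\mathrm U_r)$.

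With $(\mathrm U_r)$ in hand, Case 2 can be run again with a new $\theta$, now allowing $V=[r]$. The two cases then cover every pair $(i,j)$, which proves $(\mathrm C_r)$. ∎

### 6.3. Proof of Lemma 6.1

Let $\pi$ be the law of $u^+(m)u^-(m')$, with $m,m'$ independent and uniform in $[-H,H]\cap\mathbb Z$. We claim that for every proper subgroup $G_0$ and every $g$,
$$\pi(gG_0)\le(2H+1)^{-1}.\tag{6.2}$$

Since $q$ is prime, each of the groups $U^\pm=u^\pm(\mathbb F_q)$ is generated by any non-trivial element.

- If $G_0\not\supset U^-$, then each $m$ admits at most one $m'$ with $u^+(m)u^-(m')\in gG_0$.
- If $G_0\supset U^-$, then each $m'$ admits at most one $m$. Otherwise $G_0$ would also contain $U^+$ and would be the whole group.

This proves (6.2).

Let $\nu=\pi*\check\pi$, where $\check\pi(g)=\pi(g^{-1})$. This measure is symmetric. All its convolution powers satisfy (6.2), because a two-sided translate of $G_0$ is a left coset of a conjugate subgroup.

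Apply (B) repeatedly with $\gamma=\varepsilon/4$. For some $k=O_\varepsilon(1)$ we obtain $\|\nu^{*k}\|_2\le q^{-3/2+\gamma}$.

Non-trivial representations of $\mathrm{SL}_2(\mathbb F_q)$ have dimension at least $(q-1)/2$. So each eigenvalue $\lambda$ of convolution by $\nu$ on functions of mean zero has at least that multiplicity. Taking the trace gives
$$\tfrac{q-1}2\,\lambda^{2k}\le q^3\,\|\nu^{*k}\|_2^2\le q^{2\gamma}.$$
The largest such eigenvalue is $\|A^+A^-\|^2$, and the lemma follows. ∎

## 7. Proofs of Propositions 4.2 and 4.3 assuming Proposition 4.4

### 7.1. Estimating the variance

Let $s,s'\in\Delta_L$ both have their largest coordinate in the first place. We claim that
$$\operatorname{Cov}\big(F(a_s\Lambda),F'(a_{s'}\Lambda)\big)\ll e^{-\delta|s-s'|}S_\ell(F)S_\ell(F').\tag{7.1}$$
Normalise both norms to be at most $1$, and call the two random variables $\phi$ and $\phi'$. We may assume that $R=|s-s'|$ is large and that $s_1\le s_1'$.

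Then $\sum_{l\ge2}(s_l-s'_l)\ge0$, so some $i\ge2$ satisfies $s_i-s_i'\ge R/n^2$. Consequently
$$w_{1i}(s')\le e^{-R/n^2}\,w_{1i}(s),\qquad s_i\ge\tau:=R/n^2-C_0.$$
Choose $\rho$ and $I$ for $s$ by (4.2). Then $1,i\in I$ and $R\ll\rho\le R/(2n^2)$.

With $T$ as in Proposition 4.4(b), we have $Tw_{1i}(s')\ll e^{-R/(2n^2)}$. Thus $\phi'$ is almost invariant under $u_{1i}(m)$ for $0\le m<T$, and
$$\operatorname{Cov}(\phi,\phi')=\operatorname{Cov}(A^{1i}_T\phi,\phi')+O(e^{-R/(2n^2)}).$$
Now (7.1) follows from Proposition 4.4(b).

To prove Proposition 4.2, cut $B$ into $n$ parts according to the position of the largest coordinate. It suffices to treat one part. For $F=f_1$, the estimate (7.1) gives variance $O(\operatorname{vol}B)$.

Next let $g=f_{\eta/2}-f_\eta$. By Lemma 2.2 and (7.1),
$$\operatorname{Cov}\big(g(a_s\Lambda),g(a_{s'}\Lambda)\big)\ll\min\big(\eta,\ \eta^{-2\ell}e^{-\delta|s-s'|}\big).$$
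Hence
$$\operatorname{Var}\int_Bg(a_s\Lambda)\,ds\ll\eta\,(1+|\log\eta|)^{n-1}\operatorname{vol}B\ll\eta^{1/2}\operatorname{vol}B.$$
Sum the standard deviations over $\eta,\eta/2,\eta/4,\dots$. By Lemma 2.2 the telescoping series converges in $L^2$, and this gives the second bound of the proposition. The first bound follows on taking $\eta=1$. ∎

### 7.2. Calculating the mean

Put $m_q(s)=\mathbf E\,f(a_s\Lambda)$. Let $q,q'$ be primes, and let $s\in\Delta_{\log q}$ and $s'\in\Delta_{\log q'}$. Suppose that for each $l$, either $s_l=s'_l$ or $\min(s_l,s'_l)\ge\tau$. We claim that
$$m_q(s)-m_{q'}(s')\ll e^{-\delta\tau}.\tag{7.2}$$

We may assume that $\tau$ is large and $s\ne s'$. One choice in (4.2) then serves both points, with the same non-empty set $I$, and $\kappa_I(f_\eta,s)=\kappa_I(f_\eta,s')$. By Proposition 4.4(a) and Lemma 2.2, the difference in (7.2) is $O(\eta+\eta^{-\ell}e^{-\delta\tau})$. Optimising $\eta$ proves the claim.

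Let $y\in[-C_0,\infty]^n$ have at least one infinite coordinate. By (7.2), $m_q(s)$ has a limit $M(y)$ when $q\to\infty$, the finite coordinates of $y$ are held fixed, and the others tend to infinity. By Proposition 4.4(a) and Lemma 2.2, $M(\infty,\dots,\infty)=\mu(f)$.

Let $\Pi_l$ replace the $l$-th coordinate by $\infty$. Then (7.2) gives
$$m_q(s)-M(\Pi_ls)\ll e^{-\delta s_l},\qquad M(y)-M(\Pi_ly)\ll e^{-\delta y_l}.\tag{7.3}$$

For $J\subsetneq[n]$, let $s^{(J)}$ be $s$ with all coordinates outside $J$ replaced by $\infty$. Define
$$D_J(s_J)=\sum_{J'\subset J}(-1)^{|J\setminus J'|}M(s^{(J')}),\qquad s_J=(s_l)_{l\in J}.$$
Then $D_\emptyset=\mu(f)$. For $J\ne\emptyset$, pair the terms according to the largest coordinate of $s_J$. By (7.3),
$$D_J(s_J)\ll e^{-\delta\max_{l\in J}s_l}.\tag{7.4}$$

Let $s_l\ge L/n$ be the largest coordinate of $s\in\Delta_L$. Möbius inversion gives $M(\Pi_ls)=\sum_{J\not\ni l}D_J(s_J)$. The terms with $l\in J$ are $O(q^{-\delta})$ by (7.4). Hence, uniformly on $\Delta_L$,
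$$m_q(s)=\sum_{J\subsetneq[n]}D_J(s_J)+O(q^{-\delta}).$$

Integrate over $\Delta_L$ and write $k=n-|J|$. The term $J$ contributes
$$\frac1{(k-1)!}\int D_J(s_J)\Big(L+kC_0-\sum_{l\in J}s_l\Big)^{k-1}ds_J,$$
taken over those $s_J\in[-C_0,\infty)^J$ for which the bracket is non-negative. By (7.4), dropping this restriction costs $O(q^{-\delta})$. What remains is a polynomial in $L$ of degree at most $k-1$, whose coefficients do not depend on $q$. The term $J=\emptyset$ supplies the leading coefficient $\mu(f)/(n-1)!$. ∎

## 8. Proof of Proposition 4.4

### 8.1. Equidistribution near a face

**Lemma 8.1 (Intermediate limits).** *Let $1\in I$ and $|I|\ge2$. Suppose that $t_l=0$ for $l\notin I$ and $t_l\ge\tau\ge0$ for $l\in I\setminus\{1\}$. Then for $F\in C_c^\infty(X)$,*
$$\int_{[0,1]^{n-1}}F(h_tu(\beta)\mathbb Z^n)\,d\beta=\mu_I(F)+O\big(e^{-\delta\tau}S_\ell(F)\big).$$

### 8.2. Proof of Proposition 4.4 assuming Lemma 8.1

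Since $q\gg e^{K\rho}$, we may ignore the lattices not covered by (2.3). Let $t=(s_2,\dots,s_n)$. Write $t=t'+t''$, where $t'$ is supported in $I$ and $t''$ outside $I$.

Put $d=h_{t''}$. Then $h_t=dh_{t'}$ and $\|d\|\ll e^{n\rho/K}$. Moreover $\kappa:=\kappa_I(F,s)=\mu_I(F\circ d)$.

If $I=\{1\}$, then $t'=0$ and $\mu_I$ is the law of $u(\beta)\mathbb Z^n$ for uniform $\beta$. So $\mathbf E\,\phi$ is a Riemann sum for $\kappa$, with error $O(e^{C\rho/K}/q)$. This proves (a) in that case.

If $|I|\ge2$, then (a) follows from (b), because $\mathbf E\,A_T^{1i}\phi=\mathbf E\,\phi$. It remains to prove (b).

Put $w=w_{1i}(s)\le1$ and
$$\Psi(\beta)=\frac1T\sum_{0\le m<T}F\big(u_{1i}(mw)\,h_tu(\beta)\mathbb Z^n\big)-\kappa.$$
By (2.1) and (2.3), $A_T^{1i}\phi-\kappa$ takes the value $\Psi(b/q)$ on the lattice with parameter $b$.

**The continuous average.** We have $d^{-1}u_{1i}(w)d=u_{1i}(\tilde w)$, where $\tilde w=w\exp\big(-\sum_{l\notin I}s_l\big)\ll1$. Therefore $\Psi(\beta)=G(h_{t'}u(\beta)\mathbb Z^n)-\kappa$, where
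$$G=\frac1T\sum_{0\le m<T}F\circ d\circ u_{1i}(m\tilde w).$$
Here $\mu_I(G)=\kappa$, $S_\ell(G)\ll e^{C\rho}$ and $T\tilde w\ge e^{\rho-n\rho/K}$. By (M) and (2.2),
$$\mu_I\big((G-\kappa)^2\big)\ll e^{C\rho/K}(T\tilde w)^{-\delta}.$$
Apply Lemma 8.1 to $G$ and $G^2$, with $\tau=K\rho$. This gives
$$\int_{[0,1]^{n-1}}\Psi^2\,d\beta\ll e^{C\rho/K-\delta\rho}+e^{C\rho-\delta K\rho},$$
where $C$ and $\delta$ do not depend on $K$. Fix $K$ so large that the right side is $O(e^{-\delta\rho/2})$.

**The discrete average.** Increasing $\beta_j$ by $x/q$ multiplies $h_tu(\beta)$ on the left by $u_{1j}(x\,w_{1j}(s))$. This matrix commutes with $u_{1i}(mw)$, and $w_{1j}(s)\le1$ because $s_1$ is the largest coordinate. Hence $\Psi$ has Lipschitz constant $O(q)$, however large $T$ is.

Let $0<\eta<1$. Compare $\Psi(b/q)$ with the values of $\Psi$ on the cube $b/q+[0,\eta/q]^{n-1}$. These cubes are disjoint, so
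$$\frac1{q^{n-1}}\sum_b\Psi(b/q)^2\ll\eta^2+\eta^{1-n}\int_{[0,1]^{n-1}}\Psi^2\,d\beta\ll\eta^2+\eta^{1-n}e^{-\delta\rho/2}.$$
Taking $\eta=e^{-\delta\rho/(2n+2)}$ proves (b). ∎

### 8.3. Proof of Lemma 8.1

The lattice $h_tu(\beta)\mathbb Z^n$ lies in $Z_I$. Its base lattice $\Lambda'\subset\mathbb R^I$ is the lattice of the same form in dimension $|I|$, and it depends only on the $\beta_l$ with $l\in I$. Its fibre coordinates are
$$\theta_j=e^{t_2+\dots+t_n}\beta_je_1,\qquad j\notin I.$$

Fix $\Lambda'$ and expand $F$ in a Fourier series in $(\theta_j)_{j\notin I}$. The frequencies are tuples $\xi=(\xi_j)$ of vectors in the dual of $\Lambda'$. Translations of the $\theta_j$ are induced by root subgroups of $\mathrm{SL}_n(\mathbb R)$. So the coefficient at $\xi\ne0$ is $O(S_\ell(F)|\xi|^{-\ell})$, uniformly in $\Lambda'$.

A vector in the dual of $\Lambda'$ has the form
$$\Big(e^{-(t_2+\dots+t_n)}p,\ \big(e^{t_l}(k_l-p\beta_l)\big)_{l\in I\setminus\{1\}}\Big),\qquad p,k_l\in\mathbb Z,$$
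and its pairing with $\theta_j$ is $p\beta_j$. Integration over the $\beta_j$ with $j\notin I$ therefore keeps only those $\xi$ for which every $\xi_j$ has $p=0$. Such $\xi_j$ lie in $\bigoplus_{l\in I\setminus\{1\}}e^{t_l}\mathbb Ze_l$. For $\ell>n^2$, the non-zero frequencies of this kind contribute $O(e^{-\tau}S_\ell(F))$ in total.

The zero frequency gives the fibre average $\bar F(\Lambda')$. This function has compact support, because $Z_I$ is closed. It satisfies $S_\ell(\bar F)\ll S_\ell(F)$, because the fibre average commutes with $\mathrm{SL}(\mathbb R^I)$. Its Haar integral is $\mu_I(F)$. Applying (E) in dimension $|I|$ to $\bar F$ completes the proof. ∎
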